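\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathfrak{M}}

\title{\bf On Undecidability Properties of Local Sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local theory of an ordinal $\alpha$ is the set of local sentences, in the sense of Ressayre, having a model of order type $\alpha$. Finkel proved, from the consistency of an inaccessible cardinal, that $ZFC+GCH$ does not determine the local theory of $\om_2$.

We show in $ZFC$ that, for every integer $n\geq 1$, the local theory of $\om_n$ is many-one equivalent to the full existential second order theory of $(\om_n,<)$. In particular it is undecidable, and even $\Sigma^1_3$-hard. We deduce, assuming only the consistency of $ZFC$, that continuum many local theories of $\om_n$ are compatible with $ZFC+GCH$. This removes the inaccessible cardinal from Finkel's theorem and extends it to $\om_1$.

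We also show that the local theory of every successor cardinal is undecidable, and that $\om^\om$ is the least ordinal whose local theory is undecidable.
\end{abstract}

\section{Introduction}

Ressayre \cite{ress} called a universal sentence \emph{local} when, in its models, generated substructures are obtained in a uniformly bounded number of steps. His stretching theorems reduce questions about the well ordered models of such a sentence to questions about finite models. In this way Finkel and Ressayre \cite{fr} proved that, for $\alpha<\om^\om$, one can decide whether a local sentence has a model of order type $\alpha$. Ressayre asked for which ordinals this problem is decidable (see \cite{fin}).

The question has a well known counterpart in monadic second order logic. B\"uchi proved that the monadic theory of each ordinal below $\om_2$ is decidable. Gurevich, Magidor and Shelah \cite{gms} showed, using a weakly compact cardinal, that there are continuum many possible monadic theories of $\om_2$.

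The closest earlier work on local sentences is Finkel's paper \cite{fin}. It shows that the problem is decidable at every regular cardinal when all function symbols are at most unary. Its main theorem gives a local sentence which has a model of order type $\om_2$ exactly when a Kurepa tree exists. So, if an inaccessible cardinal is consistent, $ZFC+GCH$ does not determine the local theory of $\om_2$. That paper leaves open the possibility that there are only finitely many possible local theories of $\om_2$, all decidable, and it notes that its method does not apply to $\om_1$. Finkel and Todorcevic \cite{ft} later built local sentences detecting $n$-Mahlo cardinals and determined the strength of the stretching theorems. To our knowledge the questions about $\om_1$ and $\om_2$ have remained open.

Our main result, Theorem \ref{main}, says that at $\om_n$, for $n\geq 1$, locality is no restriction at all. From an \emph{arbitrary} first order sentence $\psi$ one can compute a local sentence $\psi^*$ such that
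\[
\psi \text{ has a model of order type }\om_n \iff \psi^* \text{ has a model of order type }\om_n .
\]
Only one function symbol of $\psi^*$ has arity greater than one, and it is binary. Thus the restriction to unary functions in \cite{fin} is optimal already at $\om_1$.

It follows in $ZFC$ that the local theory of $\om_n$ is $\Sigma^1_3$-hard. It also follows, without large cardinals, that there is a recursive sequence of local sentences for which having a model of order type $\om_n$ can hold or fail in any prescribed pattern, together with $GCH$. Both results extend to all ordinals of cardinality $\aleph_n$ or of cofinality $\om_n$. They therefore cover all the ordinals treated in the independence theorems of \cite{fin}, as well as those in $[\om_1,\om_2[$ and those of cofinality $\om_1$.

The method shows in addition that the local theory of every successor cardinal is undecidable, and that the local theory of $\om^\om$ is $\Sigma^1_1$-complete. The bound $\om^\om$ of \cite{fr} is therefore sharp. We do not classify all ordinals, and we do not know whether the main theorem holds at $\om_{\om+1}$.

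The obstacle is that Skolem functions, even the successor function on $\om$, destroy locality. We get around it by forcing every element of a low segment of the model to be the value of a fixed function at some tuple from higher segments. Skolem functions can then take these tuples as arguments, and they cannot be iterated. To obtain all the integers as values we count how often two sets alternate. This idea comes from Todorcevic's oscillation method \cite{tod87,tod07}. For $\om^\om$, colourings of this kind are usually attributed to Galvin, and the same threshold appears for big Ramsey degrees \cite{ms}. Lemmas \ref{succ} and \ref{count} are variants of such arguments. What we add is that the count can be certified by a local sentence. The use of stratified sorts (see for instance \cite{ars}), of chains of small models, and of stationary sets for coding is standard.

Section 2 collects the earlier results that we need, and Section 3 gives some ways of building local sentences. Section 4 treats successor cardinals and $\om^\om$. The main theorem is proved in Section 5 and the independence results in Section 6.

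\section{Review of previous results}

Signatures are finite and contain a binary symbol $<$, always interpreted by a linear order. An \emph{$\alpha$-model} is a model of order type $\alpha$. For a subset $X$ of a structure $M$, one \emph{closure step} adds to $X$ the constants of $M$ and the values of the functions of $M$ at tuples from $X$.

\begin{Deff}
A sentence is \emph{local} if it is equivalent to a universal sentence and there is an integer $m$ such that, in each of its models, the substructure generated by any set is reached in at most $m$ closure steps.
\end{Deff}

Being local is itself undecidable, so decision problems are stated for a recursive presentation \cite[Theorem 2.3]{fin}. Let $\LL$ be the recursive set of sentences $\theta\wedge C_m$, where $\theta$ is universal and $C_m$ is the universal sentence saying that $m$ closure steps suffice. Every local sentence is equivalent to a member of $\LL$. All the local sentences constructed below come with a computable bound $m$, and we regard them as members of $\LL$. Put
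\begin{align*}
LT(\alpha)&=\{\vp\in\LL \mid \vp \text{ has an $\alpha$-model}\},\\
FT(\alpha)&=\{\psi \text{ first order} \mid \psi \text{ has an $\alpha$-model}\}.
\end{align*}
The set $LT(\alpha)$ is the \emph{local theory} of $\alpha$. The signature of $\psi$ is arbitrary, so $FT(\alpha)$ is the existential second order theory of $(\alpha,<)$.

We write $\leq_m$ for many-one reducibility, and hardness and completeness refer to $\leq_m$. Clearly $LT(\alpha)\leq_m FT(\alpha)$. The set $FT(\om)$ is $\Sigma^1_1$-complete, since addition and multiplication are determined over $(\om,<)$ by their recursion equations.

\begin{The}[\cite{fr}]\label{dec}
For every $\alpha<\om^\om$ the set $LT(\alpha)$ is recursive.
\end{The}

\begin{The}[{\cite[Lemmas 5.2, 5.6 and 5.7]{fin}}]\label{old}
Let $n\geq 1$. From $\vp\in\LL$ one can compute $\vp_1,\vp_2,\vp_3\in\LL$ such that:
\begin{enumerate}
\item[(a)] $\vp$ has an $\om_n$-model iff $\vp_1$ has an $\om_{n+1}$-model;
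\item[(b)] $\vp$ has an $\om_n$-model iff $\vp_2$ has one, and $\vp_2$ has no $\alpha$-model for $\alpha>\om_n$;
\item[(c)] for every $\alpha$ of cofinality $\om_n$, $\vp$ has an $\om_n$-model iff $\vp_3$ has an $\alpha$-model.
\end{enumerate}
\end{The}

We shall also use the Skolem normal form. Skolemizing a sentence $\psi$ and replacing functions by their graphs yields effectively a relational $\forall\exists$ sentence whose models have the same order types as those of $\psi$.

\section{Layered sentences}

\begin{Deff}
A \emph{layered signature} is a many-sorted signature whose sorts are listed from the lowest to the highest as $U_0,\ldots,U_r$, such that each function symbol of positive arity takes its values in a sort strictly lower than the sorts of all its arguments. Relation symbols and constants are unrestricted. Each sort has its own order $<$ and at least one constant. A \emph{layered sentence} is a universal sentence in such a signature, including the axioms of linear order for each sort. The order type of a model is that of the sum $U_0+\cdots+U_r$.
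\end{Deff}

Constants whose only role is to keep the sorts nonempty will not be mentioned again. Free variables in the axioms below are universally quantified.

\begin{Lem}\label{flat}
Let $\chi$ be a layered sentence with sorts $U_0,\ldots,U_r$.
\begin{enumerate}
\item[(a)] One can compute $\chi^\flat\in\LL$ whose models have the same order types as those of $\chi$.
\item[(b)] Let $A=U_r$ and let $B$ be another sort. Suppose that a relation symbol $b\prec_a b'$ on $A\times B\times B$ is given, and that $\chi$ says that each $\prec_a$ is a strict linear order on $B$. One can compute $\chi^\sharp\in\LL$ whose models have exactly the order types
\begin{equation}\label{sharp}
U_0+\cdots+U_{r-1}+\sum_{a\in A}\bigl(1+(B,\prec_a)\bigr)
\end{equation}
obtained from models of $\chi$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Use a unary predicate for each sort. The sentence $\chi^\flat$ says that these predicates partition the model into successive segments, that the symbols respect the sorts, and that $\chi$ holds with relativized quantifiers. On tuples of the wrong sorts, relations are false and functions return their first argument. All this is universal.

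An element of $U_i$ generated by a set $X$ lies in $X$, or is a constant, or is the value of a function at generated elements of higher sorts. By downward induction on $i$, it appears within $r-i+1$ steps. So $r+1$ steps suffice.

(b) Proceed as in (a), but add one more part $P$ and functions $p:P\to A$, $q:P\to B$ and $\pi:A\times B\to P$, extended trivially as above. They satisfy
\[
p(\pi(a,b))=a,\qquad q(\pi(a,b))=b,\qquad \pi(p(z),q(z))=z .
\]
The successive segments are now $U_0,\ldots,U_{r-1},A\cup P$. For $a\in A$ and $z,z'\in P$ we require:
\begin{enumerate}
\item[(1)] $a<z$ iff $a\leq p(z)$;
\item[(2)] $z<z'$ iff $p(z)<p(z')$, or $p(z)=p(z')$ and $q(z)\prec_{p(z)}q(z')$.
\end{enumerate}
These axioms are universal and give the order \eqref{sharp}. To close a set, apply $p$ and $q$, then the functions of $\chi$ for $r+1$ steps, and then $\pi$. The result is closed, because the projections of the elements added last are already present. So $r+3$ steps suffice.
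\end{proof}

The next lemma shows how a surjection makes arbitrary quantification available.

\begin{Lem}\label{names}
In a layered signature, let $d$ be a function symbol with values in a sort $B$. Let $\Theta$ be a sentence $\forall\bar a\,\theta(\bar a)$, where the variables $\bar a$ have sorts higher than $B$ and all quantifiers of $\theta$ range over $B$. One can compute a universal sentence $\Theta^d$, in a larger layered signature with the same sorts, with the following property. A structure in which $d$ is onto $B$ satisfies $\Theta$ iff it has an expansion satisfying $\Theta^d$.
\end{Lem}

\begin{proof}
Put $\theta$ in prenex form. Replace each quantifier $\forall b$ by $\forall\bar u$, where $\bar u$ is a new tuple of arguments for $d$, and replace $b$ by $d(\bar u)$. When $d$ is onto, this does not change the truth value. Now Skolemize. All universal variables have sorts higher than $B$ and all existential variables have sort $B$. So the Skolem functions keep the signature layered.
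\end{proof}

\begin{Lem}\label{binary}
From $\vp\in\LL$ one can compute $\vp'\in\LL$, with one binary function symbol and all other function symbols at most unary, such that for every infinite cardinal $\lambda$, $\vp$ has a $\lambda$-model iff $\vp'$ has one.
\end{Lem}

\begin{proof}
Let $k\geq2$ bound the arities of the function symbols of $\vp$, and let $m$ be its closure bound. For $M\models\vp$, order $M'=M\cup M^2\cup\cdots\cup M^k$ by largest coordinate, then by length, then lexicographically. Equip $M'$ with predicates for the sets $M^l$, the relations and constants of $M$, the coordinate functions, and the binary function appending an element of $M$ to a tuple of length $<k$. Regard each $l$-ary function of $M$ as a unary function on $M^l$. All functions are extended trivially.

These structures are axiomatized by a universal sentence $\vp'$. It says that a tuple is determined by its length and its coordinates, that appending produces the right length and coordinates, that the order is as described, and that $\vp$ holds in $M$.

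To close a set, take the coordinates in one step, close them in $M$ in $km$ steps, and form all tuples in $k-1$ steps. So $\vp'$ is local. If $M$ has order type $\lambda$, then every proper initial segment of $M'$ has cardinality $<\lambda$, so $M'$ has order type $\lambda$. If $M'$ has order type $\lambda$, then so does $M$, which is a subset of the same cardinality.
\end{proof}

\section{Undecidability results}

\begin{The}\label{undec}
The set $LT(\alpha)$ is $\Sigma^1_1$-hard in each of the following cases:
\begin{enumerate}
\item[(1)] $\alpha=\kappa^+$ for an infinite cardinal $\kappa$;
\item[(2)] $\alpha=\om^\gamma$ is countable and $\om\leq\gamma<\alpha$.
\end{enumerate}
\end{The}

The proof rests on a way of producing the surjection required by Lemma \ref{names}.

\begin{Deff}
An \emph{interval system} consists of a set $X$, a linear order $J$, and a relation ``$x$ \emph{meets} $[\xi,\eta)$'', for $x\in X$ and $\xi<\eta$ in $J$. When the relation fails we say that $x$ \emph{avoids} $[\xi,\eta)$.

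The system is \emph{standard} if there are sets $s_x\subseteq J$ such that $x$ meets $[\xi,\eta)$ iff $s_x\cap[\xi,\eta)\neq\emptyset$.

In the game $G_k$, two players alternately choose elements $\xi_0<\eta_0<\cdots<\xi_k<\eta_k$ of $J$. Player I chooses the $\xi_i$ and Player II the $\eta_i$. Player II wins if some $x\in X$ meets $[\xi_i,\eta_i)$ for all $i\leq k$ and avoids $[\eta_i,\xi_{i+1})$ for all $i<k$. The system is \emph{rich} if $J$ has no last element, each $x$ meeting an interval meets all larger intervals, and II has a winning strategy in every $G_k$.
\end{Deff}

With an interval system we associate a directed graph on $X\times X\times J$. Its edges are
\[
(x,y,\xi)\rightsquigarrow(y,x,\eta),\qquad\text{where $\xi<\eta$, $x$ meets $[\xi,\eta)$ and $y$ avoids $[\xi,\eta)$.}
\]

\begin{Lem}\label{paths}
In the graph of a standard system, two paths with the same endpoints have the same length. In the graph of a rich system there are paths of every finite length.
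\end{Lem}

\begin{proof}
Suppose that the system is standard. A path of length $l$ from $(x,y,\xi)$ to a vertex with last coordinate $\eta$ cuts $[\xi,\eta)$ into $l$ intervals. These intersect alternately $s_x$ but not $s_y$, and $s_y$ but not $s_x$. Hence $l$ is the greatest length of an increasing sequence in $[\xi,\eta)$ whose terms lie alternately in $s_x$ and $s_y$, starting with $s_x$. This number depends only on the endpoints.

Suppose that the system is rich. Run two plays of $G_k$ in which II follows a winning strategy, choosing the moves of I so that
\[
\xi_0<\eta_0<\xi'_0<\eta'_0<\xi_1<\eta_1<\cdots<\xi'_k<\eta'_k .
\]
Let $x$ and $y$ witness the two wins, and let $i<k$. The interval $[\xi'_i,\xi_{i+1})$ contains $[\xi'_i,\eta'_i)$ and is contained in $[\eta_i,\xi_{i+1})$. So $y$ meets it and $x$ avoids it. In the same way $x$ meets $[\xi_{i+1},\xi'_{i+1})$ and $y$ avoids it. We obtain a path of length $2k$:
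\[
(y,x,\xi'_0)\rightsquigarrow(x,y,\xi_1)\rightsquigarrow(y,x,\xi'_1)\rightsquigarrow\cdots\rightsquigarrow(y,x,\xi'_k).\qedhere
\]
\end{proof}

Let $\chi$ be a layered sentence. Suppose that a quantifier-free formula defines an interval system in each of its models, with $J$ a sort and $X$ a product of sorts. Vertices $v,w,w'$ of the graph are then tuples, and $w\rightsquigarrow w'$ is a quantifier-free formula.

Add two sorts $W$ and $N$ below all the others, $W$ being the lowest. Add a constant $0\in N$, a function $g:N^2\to W$, a relation $D(v,w)$, and a function $d(v,w)$ with values in $N$. The signature is still layered. Let $\chi^c$ be the conjunction of $\chi$ and the following axioms, in which $t,t',t''$ range over $N$:
\begin{enumerate}
\item[(C1)] $0\leq t\ \wedge\ [\,t<t'<t''\to g(t',t'')<g(t,t'')\,]$,
\item[(C2)] $D(v,v)\wedge d(v,v)=0$,
\item[(C3)] $[\,D(v,w)\wedge w\rightsquigarrow w'\,]\to[\,D(v,w')\wedge d(v,w)<d(v,w')\wedge\neg(d(v,w)<t<d(v,w'))\,]$.
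\end{enumerate}
Axiom (C1) serves to bound $N$. Axioms (C2) and (C3) say that $d$ starts at $0$ and passes to the immediate successor along each edge of a path.

\begin{Lem}\label{counter}
\begin{enumerate}
\item[(a)] In a well ordered model of $\chi^c$, the sort $N$ has order type $\leq\om$. If the interval system is rich, then $N$ has order type $\om$ and $d$ is onto $N$.
\item[(b)] A model of $\chi$ whose interval system is standard extends to a model of $\chi^c$ with $W=N=\om$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) An infinite increasing sequence below some $t''\in N$ would give, by (C1), an infinite decreasing sequence in $W$. So $N$ is an initial segment of $\om$. Along a path $v_0\rightsquigarrow\cdots\rightsquigarrow v_l$, induction using (C2) and (C3) gives $D(v_0,v_i)$ and $d(v_0,v_i)=i$. Now apply Lemma \ref{paths}.

(b) Put $g(t,t')=|t'-t|$. Let $D(v,w)$ mean that there is a path, possibly of length $0$, from $v$ to $w$. Let $d(v,w)$ be its length, or $0$ if there is no path. This is well defined by Lemma \ref{paths}, and the axioms hold.
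\end{proof}

It remains to find sentences whose systems are rich in \emph{every} model of the relevant order type, and standard in \emph{some} such model.

For successor cardinals, let $\sigma$ be the layered sentence with sorts $K,A$, in this order, a function $\mu:A^3\to K$, and the axioms:
\begin{enumerate}
\item[(A1)] $\xi'\leq\xi<\eta\leq\eta'\ \to\ \mu(\beta,\xi',\eta')\leq\mu(\beta,\xi,\eta)$,
\item[(A2)] $\xi<\eta\leq\xi'<\eta'\leq\beta\ \to\ \mu(\beta,\xi,\eta)\neq\mu(\beta,\xi',\eta')$.
\end{enumerate}
One should think of $\mu(\beta,\xi,\eta)$ as the least value on $[\xi,\eta)$ of a function which is injective below $\beta$. Take $X=A\times K$ and $J=A$, and say that $(\beta,m)$ meets $[\xi,\eta)$ iff $\mu(\beta,\xi,\eta)\leq m$.

\begin{Lem}\label{succ}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] There is a model of $\sigma$ with $K=\kappa$ and $A=\kappa^+$ whose system is standard.
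\item[(b)] If $A=\kappa^+$ and $K$ is an ordinal $\tau<\kappa^+$ in a model of $\sigma$, then the system is rich.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $\beta<\kappa^+$ choose $e_\beta:\kappa^+\to\kappa$ injective on $\beta$. Put $\mu(\beta,\xi,\eta)=\min\{e_\beta(\zeta)\mid\xi\leq\zeta<\eta\}$ if $\xi<\eta$, and $0$ otherwise. The axioms hold, and the sets $s_{(\beta,m)}=\{\zeta\mid e_\beta(\zeta)\leq m\}$ show that the system is standard.

(b) Monotonicity follows from (A1). The game $G_k$ has finite length, so it is determined. It therefore suffices to defeat an arbitrary strategy of Player I.

Let $\theta=\om^{\tau+1}$ (ordinal exponentiation), so that $\theta<\kappa^+$. As $\kappa^+$ is regular, there is a strictly increasing sequence $(\delta_\nu)_{\nu<\theta}$ in $\kappa^+$ with two properties. The first move of the strategy is $\leq\delta_0$, and its answer to any position whose moves are all $\leq\delta_\nu$ is $\leq\delta_{\nu+1}$. Choose $\beta<\kappa^+$ above the sequence and put $f(\nu)=\mu(\beta,\delta_\nu,\delta_{\nu+1})$. By (A2), the map $f:\theta\to\tau$ is injective.

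We claim that there are $m<\tau$ and $\rho_0<\nu_0<\cdots<\rho_k<\nu_k<\theta$ such that
\[
f(\rho_i)\leq m<f(\nu_i)\qquad(i\leq k).
\]
Write $Z_\gamma=\{\nu\mid f(\nu)<\gamma\}$. Let $\gamma\leq\tau$ be least such that $Z_\gamma$ has order type $\geq\om^{\gamma+1}$; the ordinal $\tau$ has this property. Clearly $\gamma\neq0$. If $\gamma=\gamma'+1$, then $Z_{\gamma'}$ differs from $Z_\gamma$ by at most one point, so it still has order type $\geq\om^{\gamma+1}$, contradicting minimality. Hence $\gamma$ is a limit ordinal.

Choose successive subsets $Y_0<Y_1<\cdots<Y_{2k+1}$ of $Z_\gamma$, each of order type $\om^\gamma$. Pick $\rho_i\in Y_{2i}$ and let $m=\max_i f(\rho_i)$. Then $m+1<\gamma$, so $Z_{m+1}$ has order type $<\om^{m+2}\leq\om^\gamma$. We can thus pick $\nu_i\in Y_{2i+1}\setminus Z_{m+1}$, and the claim is proved.

Let II play $\eta_i=\delta_{\nu_i}$. By induction on $i$ these moves are legal, and
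\[
\xi_i\leq\delta_{\rho_i}<\delta_{\rho_i+1}\leq\eta_i,\qquad \xi_{i+1}\leq\delta_{\nu_i+1}\leq\delta_{\rho_{i+1}} .
\]
The pair $(\beta,m)$ meets $[\delta_{\rho_i},\delta_{\rho_i+1})$ and avoids $[\delta_{\nu_i},\delta_{\nu_i+1})$. By monotonicity it meets $[\xi_i,\eta_i)$ and avoids $[\eta_i,\xi_{i+1})$. So II wins this play.
\end{proof}

For countable ordinals, let $\sigma'$ be the layered sentence with sorts $R,K,A$, in this order, functions $r:A\times K\to R$ and $\Delta,\Delta':A^2\to K$, and the following axioms. Here $\Delta$ and $\Delta'$ stand for $\Delta(x,y)$ and $\Delta'(x,y)$.
\begin{enumerate}
\item[(B1)] $m\leq m'\ \to\ r(x,m')\leq r(x,m)$,
\item[(B2)] $[\,x<y\wedge m<\Delta'\,]\ \to\ r(x,m)=r(y,m)$,
\item[(B3)] $x<y\ \to\ [\,\Delta<\Delta'\wedge r(x,\Delta')<r(y,\Delta')\wedge r(y,\Delta')=r(y,\Delta)\,]$.
\end{enumerate}
Thus each $x\in A$ gives a nonincreasing sequence in $R$. If $x<y$, then at the first place where their sequences differ, that of $x$ drops and that of $y$ does not. Take $X=A$ and $J=K$, and say that $x$ meets $[m,m')$ iff $r(x,m')<r(x,m)$.

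\begin{Lem}\label{count}
\begin{enumerate}
\item[(a)] For every countable $\gamma$ there is a model of $\sigma'$ whose system is standard, in which $R$, $K$ and $A$ have order types $\gamma+1$, $\om$ and $\om^\gamma$.
\item[(b)] In a well ordered model of $\sigma'$ in which $K$ has order type $\leq\om$ and $A$ has order type $\geq\om^\om$, the system is rich.
\end{enumerate}
\end{Lem}

\begin{proof}
For distinct finite sets $s,t\subseteq\om$, write $s\lhd t$ if the least element of their symmetric difference lies in $s$. An \emph{extension} of $t$ is a set having $t$ as an initial segment. We put $\max\emptyset=-1$.

(a) Define families $T_\gamma$ of finite sets, closed under initial segments, as follows. Let $T_0=\{\emptyset\}$. For $\gamma>0$, choose $\gamma_i<\gamma$ with $\sum_{i<\om}\om^{\gamma_i}=\om^\gamma$, and let
\[
T_\gamma=\{\emptyset\}\cup\bigl\{\{i\}\cup\{i+1+m\mid m\in t\}\ \big|\ i<\om,\ t\in T_{\gamma_i}\bigr\}.
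\]
By induction, the maximal elements of $T_\gamma$ under extension form a set $A$ of order type $\om^\gamma$ for $\lhd$. Also by induction, there is a map $\rho:T_\gamma\to\gamma+1$ which strictly decreases under proper extension.

Put $r(x,m)=\rho(x\cap[0,m))$. For $x\lhd y$, let $\Delta(x,y)$ be the least element of their symmetric difference and let $\Delta'(x,y)=\Delta(x,y)+1$. Give $\Delta$ and $\Delta'$ the value $0$ on the other pairs. The axioms hold, and the system is standard with $s_x=x$.

(b) Identify $K$ with an initial segment of $\om$ and put
\[
s_x=\{m\mid m+1\in K\text{ and } r(x,m+1)<r(x,m)\}.
\]
This set is finite because $R$ is well ordered. Moreover $x$ meets an interval iff $s_x$ intersects it, so monotonicity holds.

Let $x<y$ and $m=\Delta'(x,y)-1$. By (B2), $r(x,\cdot)$ and $r(y,\cdot)$ agree on $[0,m]$. By (B1) and (B3), $r(x,m+1)<r(y,m+1)=r(y,m)$. So $m$ is the least point at which $s_x$ and $s_y$ differ, and $s_x\lhd s_y$. In particular $K=\om$, because $A$ is infinite.

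For a finite set $t$, let $A_t$ be the set of those $x$ for which $s_x$ extends $t$. By the previous paragraph, $r(x,\max t+1)$ has the same value for all $x\in A_t$. This value strictly decreases when $t$ is properly extended. Hence there is no infinite sequence of proper extensions along which all the sets $A_t$ are nonempty.

For $p\geq1$, call $u$ a \emph{$p$-node} if $A_{u\cup\{m\}}$ has order type $\geq\om^{p-1}$ for infinitely many $m>\max u$. We claim that if $A_t$ has order type $\geq\om^p$, then some extension of $t$ is a $p$-node. Indeed, take an extension $u$ which is maximal such that $A_u$ has order type $\geq\om^p$. The set $A_u$ is the sum of the sets $A_{u\cup\{m\}}$, in increasing order of $m>\max u$, followed by at most one point. Each summand has order type $<\om^p$. If only finitely many had order type $\geq\om^{p-1}$, then $A_u$ would have order type $<\om^p$. This proves the claim.

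Player II now plays $G_k$ as follows. She starts with a $(k+2)$-node $t_0$, and before round $i$ she holds a $(k+2-i)$-node $t_i$. When I plays $\xi_i$, she picks $m_i>\max t_i$ such that $m_i\geq\xi_i$ and $A_{t_i\cup\{m_i\}}$ has order type $\geq\om^{k+1-i}$. She extends $t_i\cup\{m_i\}$ to a $(k+1-i)$-node $t_{i+1}$ and plays $\eta_i=\max t_{i+1}+1$.

Take any $x\in A_{t_{k+1}}$. Then $s_x$ contains $m_i\in[\xi_i,\eta_i)$ for each $i\leq k$. For $i<k$, the next element of $s_x$ after $\max t_{i+1}$ is $m_{i+1}\geq\xi_{i+1}$, so $x$ avoids $[\eta_i,\xi_{i+1})$. Thus II wins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
In case (1) let $\chi=\sigma^c$. In case (2) let $\chi$ be $(\sigma')^c$ together with a new function $K\to N$ and the axiom that it is strictly increasing. By Lemmas \ref{counter}(b), \ref{succ}(a) and \ref{count}(a), the sentence $\chi$ has an $\alpha$-model. Indeed the lower sorts of the models given there have order types $<\alpha$, and $\alpha$ is additively indecomposable.

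In any $\alpha$-model of $\chi$, the sort $A$ is a nonempty final segment. So it has order type $\alpha$, and the other sorts have smaller order types. In case (2), $K$ has order type $\leq\om$ because it embeds in $N$. The system is therefore rich, by Lemma \ref{succ}(b) or Lemma \ref{count}(b). By Lemma \ref{counter}(a), $N$ has order type $\om$ and $d$ is onto $N$.

Given a relational sentence $\psi$, regard it as a sentence about the sort $N$, with $<$ the order of $N$ and all other symbols new. By Lemmas \ref{flat}(a) and \ref{names}, $\psi$ has an $\om$-model iff $(\chi\wedge\psi^d)^\flat$ has an $\alpha$-model. Hence $FT(\om)\leq_m LT(\alpha)$.
\end{proof}

\begin{Cor}
The least ordinal whose local theory is undecidable is $\om^\om$, and $LT(\om^\om)$ is $\Sigma^1_1$-complete.
\end{Cor}

\begin{proof}
Apply Theorems \ref{dec} and \ref{undec}. The set $LT(\om^\om)$ is $\Sigma^1_1$ because $\om^\om$ is a recursive ordinal.
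\end{proof}

\section{The local theories of $\om_n$, $n\geq1$}

We come to the main result.

\begin{The}\label{main}
Let $n\geq1$. From any first order sentence $\psi$ one can compute a local sentence $\psi^*\in\LL$ such that, provably in $ZFC$,
\[
\psi\text{ has an $\om_n$-model}\iff\psi^*\text{ has an $\om_n$-model}.
\]
The sentence $\psi^*$ has one binary function symbol, and its other function symbols are at most unary. In particular $LT(\om_n)$ and $FT(\om_n)$ are many-one equivalent.
\end{The}

We first lift the surjection $d$ from $\om$ to $\om_{n-1}$. Let $\chi_n$ be the layered sentence with sorts
\[
W,\ B_0,\ldots,B_{n-1},\ A_0,\ldots,A_n,
\]
in this order, which is the conjunction of:
\begin{enumerate}
\item[(1)] $\sigma^c$, with $N=B_0$, $K=A_0$ and $A=A_1$; we write $d_0$ for $d$;
\item[(2)] for $0\leq i<n$: the function $j_i:A_i\to B_i$ is strictly increasing;
\item[(3)] for $1\leq i\leq n$: $\ a''<a'<a\to h_i(a,a')\neq h_i(a,a'')$, where $h_i:A_i^2\to A_{i-1}$;
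\item[(4)] for $1\leq i<n$: $\ b''<b'<b\to e_i(b,b')\neq e_i(b,b'')$, where $e_i:B_i^2\to B_{i-1}$;
\item[(5)] for $1\leq i<n$: $\ [\,b<j_i(a)\wedge e_i(j_i(a),b)=d_{i-1}(\bar u)\,]\to d_i(\bar u,a)=b$.
\end{enumerate}
In (5), $\bar u$ is a tuple of arguments for $d_{i-1}$, the variable $a$ ranges over $A_i$, and $d_i$ takes its values in $B_i$.

Axioms (3) and (4) inject the predecessors of each element into the preceding sort, as in \cite[Lemma 4.4]{fin}. Axiom (5) says that $d_i$ inverts the injections $e_i$. All the arguments of $d_i$ come from $A_0,\ldots,A_n$, so the signature is layered.

\begin{Lem}\label{chin}
\begin{enumerate}
\item[(a)] The sentence $\chi_n$ has a model with $W=\om$, $A_i=\om_i$ for $i\leq n$, and $B_i=\om_i$ for $i<n$.
\item[(b)] In every well ordered model of $\chi_n$ in which $A_n$ has cardinality $\geq\aleph_n$, the sorts $A_i$ and $B_i$ have order type $\om_i$, and $d_{n-1}$ is onto $B_{n-1}$.
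\end{enumerate}
\end{Lem}

\begin{proof}
(a) Lemmas \ref{succ}(a) and \ref{counter}(b) provide (1). Let $j_i$ be the identity, and choose $h_i$ and $e_i$ satisfying (3) and (4). By (4), at most one $b$ satisfies the premise of (5). Let $d_i(\bar u,a)$ be this element, or $0$ if there is none.

(b) By Lemma \ref{counter}(a), $B_0$ has order type $\leq\om$. By (4) and induction, $B_i$ has order type $\leq\om_i$. By (2) the same holds for $A_i$ when $i<n$, and by (3) it holds for $A_n$. So $A_n$ has order type $\om_n$.

If $i\geq1$ and $A_i$ has order type $\om_i$, then (3) injects a set of cardinality $\aleph_{i-1}$ into $A_{i-1}$. By downward induction every $A_i$ has order type $\om_i$, and by (2) so does every $B_i$.

Lemmas \ref{succ}(b) and \ref{counter}(a) now show that $d_0$ is onto $B_0$. Suppose that $1\leq i<n$ and $d_{i-1}$ is onto, and let $b\in B_i$. The range of $j_i$ is cofinal in $B_i$, so $b<j_i(a)$ for some $a$. Choose $\bar u$ with $d_{i-1}(\bar u)=e_i(j_i(a),b)$. Then $d_i(\bar u,a)=b$ by (5).
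\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\psi$ is a relational $\forall\exists$ sentence. Write $B=B_{n-1}$ and $d=d_{n-1}$. We shall describe a model of $\psi$ as the limit of a chain of structures with domain $B$, indexed by $A_n$.

For each $k$-ary symbol $R$ of $\psi$, including $<$, add a relation symbol $\widehat R$ on $A_n\times B^k$. For $a\in A_n$, the relations $\widehat R(a,\cdot)$ form a structure $\M_a$ on $B$, whose order we denote by $\prec_a$. Add also a relation symbol $F$ on $A_n^2\times B^2$, and write $F_{aa'}$ for $F(a,a',\cdot,\cdot)$.

Let $\Lambda$ be the universal sentence saying that each $\prec_a$ is a strict linear order. Let $\Theta$ say that, for all $a<a'<a''$ in $A_n$:
\begin{enumerate}
\item[(i)] $\M_a\models\psi$;
\item[(ii)] $F_{aa'}$ is the graph of an embedding of $\M_a$ onto a proper initial segment of $\M_{a'}$;
\item[(iii)] $F_{a'a''}\circ F_{aa'}=F_{aa''}$.
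\end{enumerate}
The quantifiers needed for (i)--(iii) range over $B$ only, so Lemma \ref{names} applies. Using Lemma \ref{flat}(b), put
\[
\vp=(\chi_n\wedge\Lambda\wedge\Theta^d)^\sharp\in\LL .
\]
We show that $\vp$ has an $\om_n$-model iff $\psi$ has one. The sentence $\psi^*$ is then obtained from $\vp$ by Lemma \ref{binary}.

Suppose that $\vp$ has an $\om_n$-model. In the corresponding model of $\chi_n\wedge\Lambda\wedge\Theta^d$, the sum \eqref{sharp} has order type $\om_n$. Hence all the sorts and all the orders $\prec_a$ are well ordered. The sorts other than $A_n$ form a proper initial segment of this sum, so $B$ has cardinality $<\aleph_n$ and $A_n$ has cardinality $\aleph_n$. By Lemma \ref{chin}(b), $A_n$ has order type $\om_n$ and $d$ is onto $B$. By Lemma \ref{names}, $\Theta$ holds.

Let $\M$ be the direct limit of the system $(\M_a,F_{aa'})$. It is the union of a chain of $\om_n$ well ordered structures of cardinality $\aleph_{n-1}$, each a proper initial segment of the later ones. So $\M$ is well ordered, it has cardinality $\aleph_n$, and its proper initial segments have cardinality at most $\aleph_{n-1}$. Its order type is therefore $\om_n$. Finally $\M\models\psi$, because $\forall\exists$ sentences are preserved by unions of chains.

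Conversely, let $\M$ be a model of $\psi$ with domain $\om_n$ and the usual order. By the L\"owenheim--Skolem theorem there is a strictly increasing sequence $(\gamma_a)_{a<\om_n}$ in $[\om_{n-1},\om_n)$ such that each $\M{\restriction}\gamma_a$ is an elementary substructure of $\M$. Start from the model of Lemma \ref{chin}(a), and choose bijections $t_a:B\to\gamma_a$. Let $\M_a$ be the pullback of $\M{\restriction}\gamma_a$ along $t_a$, and let $F_{aa'}=t_{a'}^{-1}\circ t_a$ for $a<a'$.

Then $\Lambda$ and $\Theta$ hold, and $d$ is onto by Lemma \ref{chin}(b). So some expansion satisfies $\Theta^d$. The sum \eqref{sharp} consists of finitely many ordinals below $\om_n$ followed by $\sum_{a<\om_n}(1+\gamma_a)$. Since $\om_n$ is regular, this sum is $\om_n$.
\end{proof}

Two more lemmas will allow us to draw consequences. The first moves from $\om_1$ to other ordinals.

\begin{Lem}\label{transfer}
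For each $n\geq1$ there are recursive maps $\mathcal U_n,\mathcal V_n:\LL\to\LL$ such that the following are equivalent, for every $\vp\in\LL$, every $\alpha$ of cardinality $\aleph_n$ and every $\beta$ of cofinality $\om_n$: $\vp$ has an $\om_1$-model; $\mathcal U_n(\vp)$ has an $\alpha$-model; $\mathcal V_n(\vp)$ has a $\beta$-model.
\end{Lem}

\begin{proof}
By Theorem \ref{old}(a) and (b), we can compute $\vp'$ which has an $\om_n$-model iff $\vp$ has an $\om_1$-model, and which has no well ordered model of order type $>\om_n$. Apply Theorem \ref{old}(c) to $\vp'$ to get $\mathcal V_n(\vp)$.

Let $\mathcal U_n(\vp)$ say that an initial segment $Q$ is a model of $\vp'$, and that a new unary function injects the complement of $Q$ into $Q$. All functions are extended trivially. Closure takes one more step than for $\vp'$. In an $\alpha$-model, $Q$ has cardinality $\aleph_n$, hence order type $\om_n$. Conversely $\alpha=\om_n+\alpha'$ with $|\alpha'|\leq\aleph_n$, so an $\om_n$-model of $\vp'$ extends to an $\alpha$-model of $\mathcal U_n(\vp)$.
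\end{proof}

From now on $L$ denotes the constructible universe. For the standard facts of set theory used below see \cite{jech}.

\begin{Lem}\label{constr}
Let $\theta$ be a sentence in the language with $\in$, a constant and a unary predicate. One can compute $\vp_\theta\in\LL$ which has an $\om_1$-model iff there are $x\subseteq\om$ and $C\subseteq L_{\om_1}[x]$ such that $(L_{\om_1}[x],\in,x,C)\models\theta$.
\end{Lem}

\begin{proof}
As in the proof of the condensation lemma, there is a sentence $\theta_0$, implying extensionality, with two properties. It holds in every $(L_{\om_1}[x],\in,x)$ with $x\subseteq\om$, and all its transitive models have the form $(L_\gamma[x],\in,x)$ with $x\subseteq\om$. Let $\psi$ be
\[
\theta_0\wedge\theta\wedge\forall uv\,(u\in v\to u<v).
\]
An $\om_1$-model of $\psi$ is well founded, so it collapses to some $L_\gamma[x]$. This set is uncountable and all its elements are countable, so $\gamma=\om_1$. Conversely, enumerating $L_{\om_1}[x]$ level by level gives a well ordering of type $\om_1$ which extends $\in$. Take $\vp_\theta=\psi^*$, given by Theorem \ref{main} for $n=1$.
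\end{proof}

\begin{The}\label{hard}
Let $n\geq1$, and let $\alpha$ have cardinality $\aleph_n$ or cofinality $\om_n$. Then $LT(\alpha)$ is $\Sigma^1_3$-hard. If $V=L$, then $LT(\alpha)$ is not analytical.
\end{The}

\begin{proof}
By Lemma \ref{transfer} it suffices to treat $\alpha=\om_1$. The structure $L_{\om_1}[x]$ has the same reals as $L[x]$. By Shoenfield's absoluteness theorem, a $\Pi^1_2$ formula $\theta(x)$ is therefore true iff it holds in $L_{\om_1}[x]$. So the $\Sigma^1_3$ sentence $\exists x\,\theta(x)$ is true iff $\vp_\theta\in LT(\om_1)$. If $V=L$, then $L_{\om_1}$ contains all reals, and the same map reduces true second order arithmetic to $LT(\om_1)$.
\end{proof}

For $\om_1$ this lower bound is exact under large cardinals. Suppose that there is a Woodin cardinal with a measurable cardinal above it. L\"ucke, Schindler and Schlicht \cite[Section 1 and Lemma 3.3]{lss} showed that every set of reals which is $\Sigma_1$-definable with parameter $\om_1$ is then $\Sigma^1_3$. The set $LT(\om_1)$ has such a definition, so it is $\Sigma^1_3$-complete under this hypothesis.

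\section{Independence results}

\begin{The}\label{indep}
There are recursive families $\Phi_{n,k}$ and $\Psi_{n,k}$ in $\LL$, for $n\geq1$ and $k\in\om$, with the following property. If $V=L$, then for every $S\subseteq\om$ there is a generic extension, with the same reals, cardinals and cofinalities, in which $GCH$ holds and, for all $n\geq1$,
\[
S=\{k\mid\Phi_{n,k}\in LT(\alpha)\}=\{k\mid\Psi_{n,k}\in LT(\beta)\}
\]
whenever $\alpha$ has cardinality $\aleph_n$ and $\beta$ has cofinality $\om_n$.
\end{The}

\begin{proof}
In $L$, the canonical $\diamondsuit$-sequence $(D_\delta)_{\delta<\om_1}$ is definable over $L_{\om_1}$ without parameters. The sets
\[
E_k=\{\delta\geq\om\mid D_\delta=\{k\}\}\quad(k\in\om)\qquad\text{and}\qquad E=\{\delta\mid D_\delta=\emptyset\}
\]
are stationary and pairwise disjoint. Let $\theta_k$ say that $x=\emptyset$ and that $C$ is a closed unbounded class of ordinals, none of which satisfies the formula defining $E_k$. With the notation of Lemmas \ref{transfer} and \ref{constr}, put
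\[
\Phi_{n,k}=\mathcal U_n(\vp_{\theta_k}),\qquad\Psi_{n,k}=\mathcal V_n(\vp_{\theta_k}).
\]
In any extension of $L$ with the same $\om_1$, the structure $L_{\om_1}$ is unchanged. There, $\vp_{\theta_k}$ has an $\om_1$-model iff $E_k$ is nonstationary.

Given $S$, let $T=\om_1\setminus\bigcup_{k\in S}E_k$. This set contains $E$, so it is stationary. Force with the closed bounded subsets of $\om_1$ contained in $T$, ordered by end-extension. This forcing adds a club contained in $T$, adds no countable sequences of ordinals, and preserves the stationarity of every stationary subset of $T$; see \cite{bhk} and \cite[Chapter 23]{jech}. It has cardinality $\aleph_1$, so it also preserves all cardinals, all cofinalities and $GCH$.

In the extension, $E_k$ is nonstationary iff $k\in S$. We conclude by Lemma \ref{transfer}.
\end{proof}

\begin{Cor}\label{continuum}
Assume that $ZFC$ is consistent, and let $n\geq1$. For every $S\subseteq\om$ the theory
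\[
ZFC+GCH+\{\Phi_{n,k}\text{ has an $\om_n$-model}\mid k\in S\}+\{\Phi_{n,k}\text{ has no $\om_n$-model}\mid k\notin S\}
\]
is consistent. In particular ``$\Phi_{n,0}$ has an $\om_n$-model'' is independent of $ZFC+GCH$, and continuum many local theories of $\om_n$ are compatible with $ZFC+GCH$.
\end{Cor}

\begin{proof}
A finite part of this theory mentions finitely many integers $k$. It is consistent by Theorem \ref{indep}, applied to a finite subset of $S$. The result follows by compactness.
\end{proof}

By Lemma \ref{binary}, the sentences in Corollary \ref{continuum} may be taken with one binary function symbol and no other function symbol of arity greater than one. The case $n=2$ with the single sentence $\Phi_{2,0}$ gives the conclusion of \cite[Theorem 4.5]{fin} from the consistency of $ZFC$ alone.

\begin{thebibliography}{99}

\bibitem{ars} A. Abadi, A. Rabinovich and M. Sagiv, Decidable fragments of many-sorted logic, \emph{J. Symbolic Comput.} 45 (2010), 153--172.

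\bibitem{bhk} J. E. Baumgartner, L. A. Harrington and E. M. Kleinberg, Adding a closed unbounded set, \emph{J. Symbolic Logic} 41 (1976), 481--482.

\bibitem{fin} O. Finkel, On decidability properties of local sentences, \emph{Theoret. Comput. Sci.} 364 (2006), 196--211; arXiv:0712.0164.

\bibitem{fr} O. Finkel and J.-P. Ressayre, Stretchings, \emph{J. Symbolic Logic} 61 (1996), 563--585.

\bibitem{ft} O. Finkel and S. Todorcevic, Local sentences and Mahlo cardinals, \emph{Math. Log. Q.} 53 (2007); arXiv:0705.2298.

\bibitem{gms} Y. Gurevich, M. Magidor and S. Shelah, The monadic theory of $\om_2$, \emph{J. Symbolic Logic} 48 (1983), 387--398.

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{lss} P. L\"ucke, R. Schindler and P. Schlicht, $\Sigma_1(\kappa)$-definable subsets of $H(\kappa^+)$, \emph{J. Symbolic Logic} 82 (2017); arXiv:1710.09766.

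\bibitem{ms} D. Ma\v{s}ulovi\'c and B. \v{S}obot, Countable ordinals and big Ramsey degrees, \emph{Combinatorica} 41 (2021); arXiv:1904.03637.

\bibitem{ress} J.-P. Ressayre, Formal languages defined by the underlying structure of their words, \emph{J. Symbolic Logic} 53 (1988), 1009--1026.

\bibitem{tod87} S. Todorcevic, Partitioning pairs of countable ordinals, \emph{Acta Math.} 159 (1987), 261--294.

\bibitem{tod07} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
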